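\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Sharp rates of compactness on weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singular values on $L^2(\R^n)$ of a Calder\'on-Zygmund operator with a $\delta$-H\"older kernel control its approximation numbers on $L^p(w)$, for all $1<p<\infty$ and $w\in A_p$, through the inequality $a_{Ck}\lesssim s_k^{\delta/(n+\delta)}$. The exponent is independent of $p$ and $w$, and it is optimal for every $p$. In particular, the Schatten class $S^q(L^2)$ passes to $S^{q(n+\delta)/\delta}(L^2(w))$ for all $q>0$. For every smaller exponent, we obtain a pointwise sparse bound after subtracting a single operator of rank $O(k)$.
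\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Fix $0<\delta\le 1$. By a Calder\'on-Zygmund operator we mean a bounded operator $T$ on $L^2(\R^n)$ such that
$$
Tf(x)=\int_{\R^n}K(x,y)f(y)\,dy
$$
for compactly supported $f$ and $x\notin\supp f$, where $|K(x,y)|\le C_K|x-y|^{-n}$ and
\begin{equation}\label{smooth}
|K(x,y)-K(x',y')|\le C_K\frac{|x-x'|^\delta+|y-y'|^\delta}{|x-y|^{n+\delta}}
\end{equation}
for $|x-x'|+|y-y'|\le\frac12|x-y|$. We call $T$ \emph{normalized} if $\|T\|_{L^2\to L^2}+C_K\le1$.

These operators are bounded on $L^p(w)$, $1<p<\infty$, when $w$ is an \emph{$A_p$ weight}, that is, when
$$
[w]_{A_p}:=\sup_Q\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}<\infty .
$$
Here $\langle w\rangle_Q$ is the average of $w$ over the cube $Q$. The optimal dependence of the norm on $[w]_{A_p}$ was found by Hyt\"onen \cite{H2012}. It also follows from the pointwise bound of $Tf$ by $\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\one_Q$, see \cite{L2017,HRT2017,L2016}. The family $\mathcal S$ in this bound is \emph{sparse}: its cubes contain pairwise disjoint sets $E_Q$ with $|E_Q|\ge|Q|/(2\cdot3^n)$.

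The Calder\'on-Zygmund operators that are compact on $L^2(\R^n)$ were characterized by Villarroya \cite{V2015}, see also \cite{MS2023}. Stockdale, Villarroya, and Wick \cite[Theorem 1.1]{SVW} proved that they are compact on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$. Their method was to subtract a compact operator so that the remainder has a sparse bound with a small constant. Hyt\"onen and Lappas \cite{HL2023} recovered this result from an extrapolation theorem for compactness, which Lorist and Nieraeth \cite{LN2024} extended to Banach function spaces. Mar\'in \cite{M2026} recently gave a version for the essential norm.

None of these results says how fast $T$ can be approximated on $L^p(w)$ by operators of finite rank. This is measured by the \emph{approximation numbers}
$$
a_k(T;X):=\inf\{\|T-F\|_{X\to X}:\rank F<k\},\qquad s_k(T):=a_k(T;L^2(\R^n)).
$$
On $L^p(w)$ they decrease to the essential norm. On a Hilbert space they are the singular values, and $T$ is in the Schatten class $S^q$ when they belong to $\ell^q$. Sufficient conditions for $T\in S^q(L^2)$ are given in \cite{RS1989,V2024}. Weighted Schatten estimates are known for commutators and paraproducts, where they are expressed through the symbol, see for example \cite{LLW,GLW,HQ}.

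Our main result transfers the rate of approximation from $L^2(\R^n)$ to every weighted space, for an arbitrary Calder\'on-Zygmund operator. Throughout the paper we write
$$
\beta:=n+\delta\qquad\text{and}\qquad\theta:=\frac{\delta}{n+\delta}.
$$

\begin{thm}\label{Main}
Let $1<p<\infty$ and $w\in A_p$. There are an integer $C$ and a number $\theta_w>\theta$, depending only on $n,\delta,p$, and $[w]_{A_p}$, such that
$$
a_{Ck}(T;L^p(w))\le Cs_k(T)^{\theta_w}\le Cs_k(T)^{\frac{\delta}{n+\delta}}
$$
for every normalized Calder\'on-Zygmund operator $T$ and every $k\ge1$.
\end{thm}

\noindent Compactness is not assumed. Letting $k\to\infty$ gives the same inequality for essential norms, and in particular the theorem of \cite{SVW}. Summing over $k$ gives the following.

\begin{cor}\label{Schatten}
Let $0<q<\infty$ and let $T\in S^q(L^2)$ be a Calder\'on-Zygmund operator. Then $\{a_k(T;L^p(w))\}_k\in\ell^{q(n+\delta)/\delta}$ for all $1<p<\infty$ and $w\in A_p$. In particular, $T\in S^{q(n+\delta)/\delta}(L^2(w))$ for all $w\in A_2$.
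\end{cor}

The approximating operators in Theorem \ref{Main} depend on the weight. After an arbitrarily small loss in the exponent, one operator serves for all weights. This is a quantitative form of the sparse bound in \cite{SVW}.

\begin{thm}\label{Sparse}
Let $0<\gamma<\theta$. There is $C=C(n,\delta,\gamma)$ with the following property. For every normalized Calder\'on-Zygmund operator $T$ and every $k\ge1$, there is an operator $F$ of rank less than $Ck$ such that each compactly supported $f\in L^2(\R^n)$ admits a sparse family $\mathcal S$ with
$$
|(T-F)f|\le Cs_k(T)^\gamma\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\one_Q\qquad\text{almost everywhere.}
$$
\end{thm}

\noindent Thus $\|T-F\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{\max\{1,p'/p\}}s_k(T)^\gamma$ for all $1<p<\infty$ and $w\in A_p$. The same rate holds from $L^1(w)$ to $L^{1,\infty}(w)$ for $w\in A_1$.

For $p=2$ we also determine how the exponent improves for better weights.

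\begin{thm}\label{Scale}
Let $1\le r<\infty$ and $w^r\in A_2$. There is an integer $C=C(n,\delta,r,[w^r]_{A_2})$ such that
$$
a_{Ck}(T;L^2(w))\le Cs_k(T)^{1-\frac{n}{r(n+\delta)}}
$$
for every normalized Calder\'on-Zygmund operator $T$ and every $k\ge1$.
\end{thm}

\noindent For comparison, interpolating the essential norm between $L^2$ and $L^2(w^r)$, as in \cite{M2026}, gives the exponent $1-1/r$, which degenerates as $r\to1$. Our exponents are optimal.

\begin{thm}\label{Sharp}
\begin{enumerate}
\item Let $1<p<\infty$ and $0<\alpha<n$. There is a weight $w$, with $w^r\in A_p$ for $1\le r<n/\alpha$, that has the following property. For every nonincreasing sequence $t_k\to0$ in $(0,1]$, some normalized Calder\'on-Zygmund operator satisfies
$$
s_k(T)\approx t_k\qquad\text{and}\qquad a_k(T;L^p(w))\gtrsim t_k^{1-\frac{\alpha}{n+\delta}}\qquad\text{for all }k.
$$
\item There are $w\in A_2$ and normalized Calder\'on-Zygmund operators $T_k$ such that $s_k(T_k)\to0$ and $\inf_ka_k(T_k;L^2(w))>0$.
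\end{enumerate}
\end{thm}

\noindent Take $t_k$ to be a negative power of $k$, and let $\alpha$ approach $n$ or $n/r$. This shows that the exponents $\theta$ in Theorem \ref{Main} and $q(n+\delta)/\delta$ in Corollary \ref{Schatten} cannot be improved for any $p$, that Theorem \ref{Scale} is sharp for every $r$, and that Theorem \ref{Sparse} fails for $\gamma>\theta$. We do not know whether the pointwise bound of Theorem \ref{Sparse} holds for $\gamma=\theta$. Part (2) shows that the index $Ck$ cannot be replaced by $k$.

The difficulty in the proofs is that a best approximation of $T$ on $L^2$ need not satisfy any kernel estimates, while localizing it in space or scale may increase its rank. We therefore split $T$ into pieces that each live on a bounded range of scales, and show that their approximate ranks add up to $O(k)$. Each piece is a matrix with off-diagonal decay, for which we solve a similar problem in the space variable.

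Section \ref{Matrices} treats these matrices. In Section \ref{CZOs} we carry out the reduction to them, and then prove Theorems \ref{Sparse}, \ref{Main}, \ref{Scale}, and \ref{Sharp}, in that order.

\section{Matrices with off-diagonal decay}
\label{Matrices}

\subsection{Definitions and notation}

Implicit constants may depend on $n$, $\delta$, the exponents in use, the characteristics of the weights, and a small parameter $\eta$. They never depend on the operator, on $k$, or on the threshold $\e$. Cubes are half-open and have sides parallel to the axes. We write $\ell(Q)$ and $c(Q)$ for the side length and center of $Q$, and $aQ$ for its concentric dilate.

For a bounded operator $A$ between Hilbert spaces and $t>0$, let $\nu(t;A)$ be the rank of the spectral projection of $|A|$ for $(t,\infty)$. Thus $\nu(t;A)<k$ exactly when the $k$th approximation number of $A$ is at most $t$. There is an orthogonal projection $\Pi$ of rank $\nu(t;A)$ with $\|(1-\Pi)A\|\le t$. The function $\nu$ is invariant under adjoints, is additive over orthogonal direct sums, and does not increase under composition with contractions. We also use the standard inequalities
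\begin{equation}\label{counting}
\begin{gathered}
\nu(s+t;A+B)\le\nu(s;A)+\nu(t;B),\qquad\nu(st;AB)\le\nu(s;A)+\nu(t;B),\\
\nu(t;A)\le t^{-2}\|A\|_{\HS}^2 .
\end{gathered}
\end{equation}

Let $\mathcal M$ be the set of matrices $A=(A_{xy})_{x,y\in\Z^n}$ such that
$$
|A_{xy}|\le(1+|x-y|)^{-\beta}.
$$
They are uniformly bounded on $\ell^2(\Z^n)$. We write $A_{X,Y}$ for the submatrix with rows in $X$ and columns in $Y$. In this section a cube is identified with the set of its lattice points. The discrete maximal function $\mathfrak ma(x):=\sup_{t\ge1}t^{-n}\sum_{|y-x|\le t}|a(y)|$ satisfies
\begin{equation}\label{tail}
\sum_{|y-x|\ge R}|x-y|^{-\beta}|a(y)|\lesssim R^{-\delta}\,\mathfrak ma(x),\qquad R\ge1.
\end{equation}

\subsection{A technical result}

We use the following theorem of Matou\v sek, Nikolov, and Talwar \cite[Section 3]{MNT}. Let $S$ be a real matrix with at most $d$ rows and at most $d$ columns. If, for every $r$, its minors of order $r$ are at most $\lambda^r$ in absolute value, then there are vectors $\xi_x,\zeta_y$ in a Euclidean space with
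\begin{equation}\label{MNT}
S_{xy}=\langle\xi_x,\zeta_y\rangle\qquad\text{and}\qquad|\xi_x||\zeta_y|\lesssim\lambda\log(2+d).
\end{equation}
The next lemma combines this with the maximal volume principle \cite{GT2001} and a random projection in the manner of Johnson and Lindenstrauss \cite{JL1984}.

\begin{lemma}\label{LowRank}
Let $B$ be a real matrix with at most $d$ rows and at most $d$ columns, let $\lambda>0$, and let $t\ge1$ be an integer. Suppose that, for every $r\ge t$, all minors of $B$ of order $r$ are less than $\lambda^r$ in absolute value. Then there is a matrix $F$ of rank at most $2t$ with
$$
\max_{x,y}|B_{xy}-F_{xy}|\lesssim\lambda t^{-1/2}\log^2(2+d).
$$
\end{lemma}

\begin{proof}
Choose sets $X,Y$ of equal cardinality that maximize $\lambda^{-\#X}|\det B_{X,Y}|$, where the empty determinant is $1$. The maximum is at least $1$, so $\#X<t$. The Schur complement
$$
S:=B-B_{\cdot,Y}B_{X,Y}^{-1}B_{X,\cdot}
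$$
vanishes on the rows $X$ and the columns $Y$, and $\rank(B-S)<t$. If $X',Y'$ have equal cardinality and are disjoint from $X,Y$ respectively, then by maximality
$$
|\det S_{X',Y'}|=\frac{|\det B_{X\cup X',Y\cup Y'}|}{|\det B_{X,Y}|}\le\lambda^{\#X'}.
$$
Hence \eqref{MNT} holds. Let $g_1,\dots,g_t$ be independent standard Gaussian vectors, and put $S'_{xy}:=t^{-1}\sum_i\langle\xi_x,g_i\rangle\langle\zeta_y,g_i\rangle$. Then $\rank S'\le t$. By Bernstein's inequality for subexponential variables,
$$
\mathbb P\big(|S'_{xy}-S_{xy}|>ut^{-1/2}|\xi_x||\zeta_y|\big)\le2e^{-cu},\qquad u\ge1.
$$
If $u$ is a large multiple of $\log(2+d)$, then with positive probability none of these events occurs. For such an $S'$, take $F:=B-S+S'$.
\end{proof}

\subsection{Pointwise domination}

The following result is the matrix version of Theorem \ref{Sparse}.

\begin{prop}\label{MatrixPointwise}
Let $0<\eta<\theta/4$, and let $\e>0$ be sufficiently small in terms of $n,\delta,\eta$. If $A\in\mathcal M$ and $\nu(\e;A)<\infty$, then there is a matrix $F$ with finitely many nonzero entries such that $\rank F\lesssim\nu(\e;A)$, $F_{xy}=0$ for $|x-y|>\e^{-3}$, and
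$$
|(A-F)a(x)|\lesssim\e^{\theta-3\eta}\,\mathfrak ma(x)\qquad\text{for all }a\in\ell^2(\Z^n),\ x\in\Z^n.
$$
\end{prop}

\begin{proof}
By \eqref{counting}, passing to the real or imaginary part of $A$ at most doubles $\nu(\e;A)$. So we may assume that $A$ is real. Let $\rho\ge1$ be a power of two with $\rho^{-\beta}\approx\e$, so that $\rho^{-\delta}\approx\e^\theta$. Put $\lambda:=\e^{1-2\eta}$ and $m(Q):=|Q|/\rho^n$.

Call a dyadic cube $Q$ with $\ell(Q)\ge\rho$ \emph{full} if $A_{Q,3Q}$ has a minor of some order $r\ge m(Q)^2$ whose absolute value is at least $\lambda^r$. Since $r\le|Q|$, a full cube has $\ell(Q)\le\rho^2$. Let $\mathcal F$ be the family of maximal full cubes. If $Q\in\mathcal F$, then its parent is not full, and therefore $A_{Q,3Q}$ satisfies the hypothesis of Lemma \ref{LowRank} with $t=4^nm(Q)^2$. We claim that
\begin{equation}\label{packing}
\sum_{Q\in\mathcal F}m(Q)^2\lesssim\nu(\e;A).
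\end{equation}

It suffices to treat a finite subfamily $\mathcal F'$. Going through $\mathcal F'$ in order of decreasing size, select cubes $Q_i$ such that the $5Q_i$ are disjoint and every $Q\in\mathcal F'$ lies in some $11Q_i$ with $\ell(Q)\le\ell(Q_i)$. The cubes of $\mathcal F'$ are disjoint, so $\sum_{Q\in\mathcal F'}m(Q)^2\le11^n\sum_im(Q_i)^2$. Choose $X_i\subseteq Q_i$ and $Y_i\subseteq3Q_i$ of cardinality $r_i$ with
$$
m(Q_i)^2\le r_i<4^nm(Q_i)^2\qquad\text{and}\qquad|\det A_{X_i,Y_i}|\ge\lambda^{r_i}.
$$
Let $X:=\bigcup X_i$, $Y:=\bigcup Y_i$, and $r:=\sum r_i$. Write $A_{X,Y}=B+O$, where $B:=\bigoplus_iA_{X_i,Y_i}$.

If $x\in X_i$, $l\ne i$, $y\in Y_l$, and $z\in Q_l$, then $\rho\le\ell(Q_l)\le|x-z|\lesssim|x-y|$. Since $r_l\lesssim\rho^{-2n}|Q_l|^2$, we obtain
$$
\sum_{l\ne i}\sum_{y\in Y_l}|A_{xy}|^2\lesssim\rho^{-2n}\sum_{l\ne i}\sum_{z\in Q_l}|x-z|^{-n-2\delta}\lesssim\rho^{-2\beta}\approx\e^2 .
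$$
Thus $\|O\|_{\HS}^2\lesssim\e^2r$, and \eqref{counting} gives
$$
\nu_0:=\nu(2\e^{1-\eta};B)\le\nu(\e;A)+C\e^{2\eta}r.
$$
On the other hand, $\|B\|\lesssim1$, and so $\lambda^r\le|\det B|\le C^{\nu_0}(2\e^{1-\eta})^{r-\nu_0}$. For small $\e$ this implies $(\e^{-\eta}/2)^r\le\e^{-\nu_0}$, and hence $\nu_0\ge\eta r/2$. The two bounds for $\nu_0$ give $r\le4\nu(\e;A)/\eta$ when $\e$ is small. This proves \eqref{packing}.

For $Q\in\mathcal F$, let $F_{Q,3Q}$ be the approximation of $A_{Q,3Q}$ from Lemma \ref{LowRank}, and let all other entries of $F$ be zero. The assertions about the rank and the support of $F$ follow from \eqref{packing} and $\ell(Q)\le\rho^2$. The cubes of $\mathcal F$, together with the dyadic cubes of side $\rho$ that lie in no full cube, partition $\Z^n$. For each $Q$ in this partition,
$$
|A_{xy}-F_{xy}|\lesssim\frac{\lambda\log^2(1/\e)}{m(Q)},\qquad x\in Q,\ y\in3Q.
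$$
For $Q\notin\mathcal F$ this holds because $m(Q)=1$ and the minors of order one are less than $\lambda$. Using \eqref{tail} for $y\notin3Q$, we conclude that
$$
|(A-F)a(x)|\lesssim\big(\lambda\rho^n\log^2(1/\e)+\rho^{-\delta}\big)\mathfrak ma(x)\lesssim\e^{\theta-3\eta}\,\mathfrak ma(x).
$$
\end{proof}

\subsection{Approximation on weighted spaces}

When the weight is fixed, we can use orthogonal projections adapted to it. The factor $\|u\|_\infty^{1/2}$ below is what allows us to reach the exponent $\theta$.

\begin{prop}\label{MatrixWeighted}
Let $R\ge1$ be a power of two, and let $u:\Z^n\to(0,1]$ satisfy $\sum_{x\in Q}u(x)=1$ for every dyadic cube $Q$ of side $R$. If $A\in\mathcal M$ and $\nu(\e;A)<\infty$, then there is a matrix $F$ with finitely many nonzero entries such that $\rank F\le2\cdot3^n\nu(\e;A)$ and
$$
\Big(\sum_{x\in Q}|(A-F)a(x)|^2u(x)\Big)^{1/2}\lesssim\big(\e\|u\|_\infty^{1/2}R^n+R^{-\delta}\big)\min_Q\mathfrak ma
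$$
for all these cubes $Q$ and all $a\in\ell^2(\Z^n)$.
\end{prop}

\begin{proof}
Sort the cubes $R(z+[0,1)^n)$, $z\in\Z^n$, into $3^n$ classes according to $z$ modulo $3$. Fix a class, let $\Omega$ be the union of its cubes, and put $B:=\one_\Omega u^{1/2}A$. There is an orthogonal projection $\Pi$ of rank at most $\nu(\e;A)$ with $\|(1-\Pi)B\|\le\e\|u\|_\infty^{1/2}$. For $Q$ in the class, let $\Pi_Q$ be the spectral projection for $(\frac12,1]$ of the operator $\one_Q\Pi\one_Q$ on $\ell^2(Q)$. Then
$$
\sum_Q\rank\Pi_Q\le2\sum_Q\tr(\one_Q\Pi\one_Q)\le2\nu(\e;A).
$$
Moreover, $1-\Pi_Q\le2(1-\one_Q\Pi\one_Q)$ on $\ell^2(Q)$, that is,
\begin{equation}\label{localproj}
\|(1-\Pi_Q)h\|^2\le2\|(1-\Pi)h\|^2,\qquad h\in\ell^2(Q).
\end{equation}

Let $y\in3Q$, and let $e_y$ be the corresponding basis vector. The other cubes $Q'$ of the class are at distance at least $R$ from $y$. Therefore
$$
\|Be_y-\one_QBe_y\|^2\le\sum_{Q'\ne Q}\dist(y,Q')^{-2\beta}\lesssim R^{-2\beta}.
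$$
Applying \eqref{localproj} to $h=\one_QBe_y$ gives
\begin{equation}\label{column}
\|(1-\Pi_Q)\one_Qu^{1/2}Ae_y\|\lesssim\e\|u\|_\infty^{1/2}+R^{-\beta},\qquad y\in3Q.
\end{equation}
Define $F:=\sum_Qu^{-1/2}\Pi_Q\one_Qu^{1/2}A\one_{3Q}$, where the sum runs over all classes. The left side of \eqref{column} is the norm of $(A-F)e_y$ in $\ell^2(Q,u)$. For $y\notin3Q$, this norm is at most $\dist(y,Q)^{-\beta}$. The result follows from the triangle inequality and \eqref{tail}.
\end{proof}

\section{Calder\'on-Zygmund operators}
\label{CZOs}

\subsection{Notation and definitions}

Fix a real, compactly supported orthonormal wavelet basis of class $C^1$ that comes from a multiresolution analysis \cite{D1992}. We denote the wavelets by $\psi_I$ and the scaling functions by $\varphi_I$, where $I$ runs over the dyadic cubes. Each cube carries $2^n-1$ wavelets, and sums over $I$ are understood to include all of them. Fix $a_0\ge2$ such that $\psi_I$ and $\varphi_I$ are supported in the ball $B(c(I),a_0\ell(I)/4)$. Let $E_m$ be the orthogonal projection onto the closed span of $\{\varphi_I:\ell(I)=2^{-m}\}$, and let $\Delta_m:=E_{m+1}-E_m$. If $M$ denotes the Hardy-Littlewood maximal operator, then
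\begin{equation}\label{Em}
|E_mf(y)|+2^{-m}|\nabla E_mf(y)|\lesssim Mf(x)\qquad\text{for }|x-y|\lesssim2^{-m}.
\end{equation}
For $v\in A_p$, the wavelets are an unconditional basis of $L^p(v)$, with constant controlled by $[v]_{A_p}$, see \cite{ABM}. In particular, for $v\in A_2$,
\begin{equation}\label{LP}
\|f\|_{L^2(v)}^2\approx\sum_I|\langle f,\psi_I\rangle|^2\langle v\rangle_I\approx\sum_m\|\Delta_mf\|_{L^2(v)}^2 .
\end{equation}
We use Carleson's lemma in the following form. If $\alpha_I\ge0$ and $\sum_{I\subseteq Q}\alpha_I\le\mu(Q)$ for all dyadic $Q$, then $\sum_I\alpha_I\inf_Ih\le\int h\,d\mu$ for all $h\ge0$.

Let $T$ be a normalized Calder\'on-Zygmund operator and let $0<\eta<\theta/4$. We assume that $0<\e<\e_0$, where $\e_0=\e_0(n,\delta,\eta)$ is small, and that
$$
N:=\nu(\e;T)<\infty .
$$
Set
$$
\Lambda:=\lceil\eta\log_2(1/\e)\rceil,\qquad L:=21+\frac2\delta,\qquad J:=\Big\lceil\frac{L+2/\delta}{\eta}\Big\rceil,\qquad\tau:=\e^{\frac{\delta}{\delta+n/2}}.
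$$
Then $2^\Lambda\approx\e^{-\eta}$ and $2^{-J\Lambda}\le\e^{L+2/\delta}$, while $J$ does not depend on $\e$. We group the scales into \emph{layers} by writing $j(I)=j$ when $2^{-(j+1)\Lambda}<\ell(I)\le2^{-j\Lambda}$. Define the projections
$$
P_j:=E_{j\Lambda},\qquad D_j:=P_{j+1}-P_j,\qquad W_j:=D_{j-J}+\dots+D_j.
$$
Every sum $\sum_j\pm W_j$ is a wavelet multiplier with coefficients bounded by $J+1$. Hence unconditionality, Khintchine's inequality, and the weighted Fefferman-Stein inequality \cite{AJ} give
\begin{equation}\label{FS}
\Big\|\Big(\sum_j(MW_jf)^2\Big)^{1/2}\Big\|_{L^p(v)}\lesssim\|f\|_{L^p(v)},\qquad1<p<\infty,\ v\in A_p.
\end{equation}

We decompose $T$ as in the nonstandard form of Beylkin, Coifman, and Rokhlin \cite{BCR}, with layers in place of single scales:
$$
T_j:=P_{j+1}TP_{j+1}-P_jTP_j=D_jTP_{j+1}+P_jTD_j .
$$
With $U_j:=D_jTP_{j-J}$ and $\tilde U_j:=D_jT^*P_{j-J}$, we have
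\begin{equation}\label{split}
T_j=W_jT_jW_j+U_j+\tilde U_j^*,\qquad W_jT_jW_j=\sum_{\substack{\max\{a,b\}=j\\|a-b|\le J}}D_aTD_b .
\end{equation}

\subsection{Technical results}

Call a cube $Q$, not necessarily dyadic, \emph{heavy} if
$$
\|\one_QT\one_Q\|_{L^2}>17\e|Q|^{1/2}.
$$
Call two cubes $Q,R$ with $\ell(Q)\le\ell(R)$ \emph{close} if $\ell(Q)\ge\e^{10}\ell(R)$ and $\dist(Q,R)\le\e^{-10}\ell(R)$. Our first lemma is a counting version of the weak compactness condition of \cite{V2015}.

\begin{lemma}\label{Heavy}
There are at most $2N$ cubes $Q_i$ such that every heavy cube is close to one of them.
\end{lemma}

\begin{proof}
It suffices to show that if $\mathcal Q$ consists of $m$ heavy cubes, no two of which are close, then $m\le2N$. A maximal such family then has the required property.

For $Q\in\mathcal Q$, let $f_Q$ and $g_Q$ be the $L^2$ normalizations of $\one_Q$ and $\one_QT\one_Q$. Since $T$ is bounded on $L^4$, both functions have $L^4$ norm at most $C\e^{-1}|Q|^{-1/4}$. Their $L^{4/3}$ norms are at most $|Q|^{1/4}$. For $\ell(Q)\le\ell(R)$ we therefore have
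\begin{equation}\label{pair}
|\langle Tf_Q,g_R\rangle|^2+|\langle Tf_R,g_Q\rangle|^2\lesssim\e^{-2}\Big(\frac{|Q|}{|R|}\Big)^{1/2}\Big(1+\frac{\dist(Q,R)}{\ell(R)}\Big)^{-2n}.
\end{equation}
Indeed, if $\dist(Q,R)\le\ell(R)$ we use the boundedness of $T$ on $L^{4/3}$ and $L^4$, and otherwise we use the size of the kernel.

Fix $Q\in\mathcal Q$ and $l\ge0$. The cubes $R\in\mathcal Q\setminus\{Q\}$ with $2^l\le\ell(R)/\ell(Q)<2^{l+1}$ are pairwise disjoint. So the sum of the last factor in \eqref{pair} over these cubes is $O(1)$. It is $O(\e^{10n})$ if $2^{l+1}\le\e^{-10}$, since then $\dist(Q,R)>\e^{-10}\ell(R)$. Summing in $l$ against $2^{-ln/2}$, we find that the sum of \eqref{pair} over $R\ne Q$ with $\ell(R)\ge\ell(Q)$ is $O(\e^3)$.

Define $\Phi,\Psi:\ell^2(\mathcal Q)\to L^2$ by $\Phi e_Q=f_Q$ and $\Psi e_Q=g_Q$. The matrix $\Psi^*T\Phi$ has diagonal entries larger than $17\e$, and its off-diagonal part $O$ satisfies $\|O\|_{\HS}^2\lesssim\e^3m$. Also $\|\Phi\|_{\HS}^2=\|\Psi\|_{\HS}^2=m$. By \eqref{counting},
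$$
m=\nu(17\e;\Psi^*T\Phi-O)\le\nu(4;\Psi)+\nu(\e;T)+\nu(4;\Phi)+\nu(\e;O)\le N+\frac m8+C\e m .
$$
Hence $m\le2N$ when $\e$ is small.
\end{proof}

The operators $U_j$ play the role of the paraproduct in the $T1$ theorem \cite{DJ}. Up to rank $O(N)$, their sum is small. It is important that the unweighted error is $O(\e)$, with no loss in the power.

\begin{lemma}\label{Paraproduct}
There are operators $G_j=D_jG_jP_{j-J}$ with $\sum_j\rank G_j\lesssim N$, and an operator $Y$, such that $U_j=G_j+D_jY$ for all $j$ and
$$
\|Y\|_{L^2\to L^2}\lesssim\e,\qquad\|Y\|_{L^p(v)\to L^p(v)}\lesssim\tau\quad\text{for }1<p<\infty,\ v\in A_p.
$$
The kernel of $G_j$ is of class $C^1$, has compact support, and vanishes unless $|x-y|\lesssim2^{-(j-J)\Lambda}$.
\end{lemma}

\begin{proof}
Let $k_I:=\overline{T^*\psi_I}$, so that $\langle Tf,\psi_I\rangle=\int fk_I$. By the $L^2$ bound, \eqref{smooth}, and $\int\psi_I=0$,
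\begin{equation}\label{molecule}
\int_{a_0I}|k_I|\lesssim|I|^{1/2}\qquad\text{and}\qquad|k_I(y)|\lesssim\frac{|I|^{1/2}\ell(I)^\delta}{|y-c(I)|^\beta}\quad\text{for }y\notin a_0I.
\end{equation}
Put $b_I:=\int k_I$, so that $|b_I|\lesssim|I|^{1/2}$. If $I\subseteq Q$ are dyadic and $a\ge a_0$, then \eqref{molecule} gives
$$
|b_I-\langle\one_{aQ}T\one_{aQ},\psi_I\rangle|\lesssim|I|^{1/2}\Big(\frac{\ell(I)}{a\ell(Q)}\Big)^\delta .
$$
If $aQ$ is not heavy, then Bessel's inequality yields, for every $l\ge0$,
\begin{equation}\label{Bessel}
\sum_{\substack{I\subseteq Q\\\ell(I)\le2^{-l}\ell(Q)}}|b_I|^2\lesssim\big(\e^2a^n+(2^la)^{-2\delta}\big)|Q|.
\end{equation}

Let $\mathcal E$ be the set of dyadic cubes $I$ that lie in a heavy cube of side at most $\e^{-2/\delta}\ell(I)$. By Lemma \ref{Heavy}, we can assign to each $I\in\mathcal E$ a cube $Q_i$ with
\begin{equation}\label{assigned}
\e^L\le\ell(I)/\ell(Q_i)\le\e^{-L}\qquad\text{and}\qquad|c(I)-c(Q_i)|\le\e^{-L}\ell(I).
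\end{equation}
In this case put $z_I:=c(Q_i)$. For $I\notin\mathcal E$ put $z_I:=c(I)$. Define
$$
G_jf:=\sum_{I\in\mathcal E,\ j(I)=j}b_I\,P_{j-J}f(z_I)\,\psi_I .
$$
The cubes assigned to a given $Q_i$ are finite in number and lie in at most $2L/\eta+2$ layers. In each layer they contribute rank at most one. This gives the assertions about $G_j$.

We have $U_j=G_j+D_j(Y_1+Y_2)$, where
\begin{gather*}
Y_1f:=\sum_Ie_I(f)\psi_I,\qquad e_I(f):=\langle TP_{j(I)-J}f,\psi_I\rangle-b_I\,P_{j(I)-J}f(z_I),\\
Y_2f:=\sum_{I\notin\mathcal E}b_I\,P_{j(I)-J}f(c(I))\,\psi_I .
\end{gather*}
We will show that $Y_1$ has norm $O(\e)$ on $L^2(v)$ for $v\in A_2$, that $Y_2$ has norm $O(\e)$ on $L^2$, and that $Y_2$ has norm $O(\tau)$ on $L^2(v)$. The lemma then follows, with $Y:=Y_1+Y_2$, from Rubio de Francia's extrapolation theorem.

We begin with $Y_1$. Let $\ell(I)=2^{-m_0}$, $m<(j(I)-J)\Lambda$, $g:=\Delta_mf$, and $x\in I$. Write $m=m_0-J\Lambda-d$, where $d\ge1$, and put
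$$
t:=2^m\e^{-L}\ell(I)\le\e^{2/\delta}2^{-d}.
$$
Since $g=E_{m+1}g$, it follows from \eqref{Em} and \eqref{assigned} that
$$
|g(z_I)-g(c(I))|\lesssim tMg(x),\qquad\langle|g-g(c(I))|\rangle_{2^ia_0I}\lesssim\min\{1,2^it\}Mg(x)\quad\text{for }i\ge0.
$$
Together with \eqref{molecule}, this gives
$$
|\langle Tg,\psi_I\rangle-b_Ig(z_I)|\lesssim|I|^{1/2}Mg(x)\sum_{i\ge0}2^{-i\delta}\min\{1,2^it\}\lesssim t^{\delta/2}|I|^{1/2}Mg(x).
$$
For $f\in L^2$, the sum of these $\Delta_mf$ converges to $P_{j(I)-J}f$ in $L^2$ and uniformly. Summing and using the Cauchy-Schwarz inequality, we get
$$
|e_I(f)|^2\lesssim\e^2|I|\sum_{d\ge1}2^{-d\delta/2}\inf_I(M\Delta_{m_0-J\Lambda-d}f)^2 .
$$
By \eqref{LP}, it follows that $\|Y_1f\|_{L^2(v)}^2\lesssim\e^2\sum_m\|M\Delta_mf\|_{L^2(v)}^2\lesssim\e^2\|f\|_{L^2(v)}^2$.

Next we estimate $Y_2$ on $L^2$. Let $l$ be the least integer with $2^{-l\delta}\le\e$. For dyadic $Q$, let $\alpha_Q$ be the sum of $|b_I|^2$ over all $I\notin\mathcal E$ with $I\subseteq Q$ and $\ell(I)=2^{-l}\ell(Q)$. If $\alpha_Q\ne0$, then $a_0Q$ is not heavy, because $a_02^l\le\e^{-2/\delta}$. In that case \eqref{Bessel} gives $\sum_{Q'\subseteq Q}\alpha_{Q'}\lesssim\e^2|Q|$. By passing to maximal subcubes with nonzero coefficient, the same bound holds for every dyadic $Q$. Since $l\le J\Lambda$, \eqref{Em} gives $|P_{j(I)-J}f(c(I))|\lesssim\inf_QMf$ for the cubes $I$ that occur in $\alpha_Q$. By Carleson's lemma,
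$$
\|Y_2f\|_{L^2}^2\lesssim\sum_Q\alpha_Q\inf_Q(Mf)^2\lesssim\e^2\|f\|_{L^2}^2 .
$$

Finally, let $a:=\e^{-1/(\delta+n/2)}\le\e^{-2/\delta}$. If $Q\notin\mathcal E$, then $aQ$ is not heavy, and \eqref{Bessel} gives $\sum_{I\subseteq Q}|b_I|^2\lesssim\tau^2|Q|$. By passing to maximal subcubes again, $\sum_{I\subseteq Q,\,I\notin\mathcal E}|b_I|^2\lesssim\tau^2|Q|$ for every dyadic $Q$. For $v\in A_2$, Carleson's lemma and the reverse H\"older inequality then imply
$$
\sum_{I\subseteq Q,\ I\notin\mathcal E}|b_I|^2\langle v\rangle_I\lesssim\tau^2\int_QM(v\one_Q)\lesssim\tau^2v(Q).
$$
Now \eqref{LP}, \eqref{Em}, and Carleson's lemma for the measure $v\,dx$ give
$$
\|Y_2f\|_{L^2(v)}^2\lesssim\sum_{I\notin\mathcal E}|b_I|^2\langle v\rangle_I\inf_I(Mf)^2\lesssim\tau^2\|f\|_{L^2(v)}^2 .
$$
\end{proof}

We write $\tilde G_j,\tilde Y$ for the operators that Lemma \ref{Paraproduct} associates with $T^*$, and we put $G:=\sum_j(G_j+\tilde G_j^*)$. For $x\in\Z^n$, let $I_{j,x}:=2^{-(j+1)\Lambda}(x+[0,1)^n)$ and $\varphi_{j,x}:=\varphi_{I_{j,x}}$. These functions form an orthonormal basis of the range of $P_{j+1}$. We can now show that the approximate ranks of the layers add up to $O(N)$.

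\begin{lemma}\label{Layers}
There is a number $H\approx\e^{-\eta\beta}$ such that the matrices $A^j_{xy}:=H^{-1}\langle T_j\varphi_{j,y},\varphi_{j,x}\rangle$ belong to $\mathcal M$ and satisfy $\sum_j\nu(\e;A^j)\lesssim N$.
\end{lemma}

\begin{proof}
Let $s:=2^{-(j+1)\Lambda}$. We have
$$
\langle T_j\varphi_{j,y},\varphi_{j,x}\rangle=\langle T\varphi_{j,y},D_j\varphi_{j,x}\rangle+\langle TD_j\varphi_{j,y},P_j\varphi_{j,x}\rangle .
$$
The functions $\varphi_{j,x}$, $P_j\varphi_{j,x}$, and $D_j\varphi_{j,x}$ are supported in $B(sx,C2^\Lambda s)$ and have $L^1$ norm $O(s^{n/2})$. The last one has mean zero. By \eqref{smooth}, the pairing is $O(2^{\Lambda\delta}|x-y|^{-\beta})$ when $|x-y|$ exceeds a large multiple of $2^\Lambda$, and it is always $O(1)$. Hence $A^j\in\mathcal M$ if $H$ is a large multiple of $2^{\Lambda\beta}$.

Let $T^\flat:=T-G-Y-\tilde Y^*$. By Lemma \ref{Paraproduct}, $\nu(C\e;T^\flat)\lesssim N$. Moreover, $D_aT^\flat D_b$ equals $D_aTD_b$ if $|a-b|\le J$ and vanishes otherwise. So if $|d|\le J$ and $\Gamma$ is a residue class modulo $2J+1$, then
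$$
\Big(\sum_{a\in\Gamma}D_a\Big)T^\flat\Big(\sum_{a\in\Gamma}D_{a+d}\Big)=\bigoplus_{a\in\Gamma}D_aTD_{a+d}.
$$
Summing over $\Gamma$ and $d$, we get $\sum_{|a-b|\le J}\nu(C\e;D_aTD_b)\lesssim N$. We also have $\nu(C\e;U_j)\le\rank G_j$, and similarly for $\tilde U_j$. By \eqref{split} and \eqref{counting}, $\sum_j\nu((2J+3)C\e;T_j)\lesssim N$. It remains to take $H\ge(2J+3)C$.
\end{proof}

Suppose now that we are given matrices $F^j$ with finitely many nonzero entries and $\rank F^j\lesssim\nu(\e;A^j)$. Define
\begin{equation}\label{defF}
F:=G+\sum_jW_jF_jW_j,\qquad\text{where}\quad F_jf:=H\sum_{x,y}F^j_{xy}\langle f,\varphi_{j,y}\rangle\varphi_{j,x}.
\end{equation}
Then $\rank F\lesssim N$, and the kernel of $F$ is a compactly supported $C^1$ function. For a finite linear combination $f$ of wavelets, put
$$
a^j(y):=|I_{j,y}|^{-1/2}\langle W_jf,\varphi_{j,y}\rangle\qquad\text{and}\qquad z_j:=\sum_x|(A^j-F^j)a^j(x)|\one_{I_{j,x}}.
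$$
Only finitely many $z_j$ are nonzero. Since $|a^j(y)|\lesssim\langle|W_jf|\rangle_{a_0I_{j,y}}$, we have
\begin{equation}\label{discretemax}
\mathfrak ma^j(x)\lesssim\inf_{I_{j,x}}MW_jf.
\end{equation}

\begin{lemma}\label{Assemble}
For $1<p<\infty$, $v\in A_p$, and $f$ as above,
$$
\|(T-F)f\|_{L^p(v)}\lesssim\tau\|f\|_{L^p(v)}+\e^{-\eta\beta}\Big\|\Big(\sum_jz_j^2\Big)^{1/2}\Big\|_{L^p(v)}.
$$
\end{lemma}

\begin{proof}
Let $g$ be another finite linear combination of wavelets. Then $\langle Tf,g\rangle=\sum_j\langle T_jf,g\rangle$, so \eqref{split} and Lemma \ref{Paraproduct} give
$$
\langle(T-F)f,g\rangle=\langle Yf,g\rangle+\langle f,\tilde Yg\rangle+\sum_j\langle(T_j-F_j)W_jf,W_jg\rangle .
$$
Let $\sigma:=v^{1-p'}\in A_{p'}$. The first two terms are $O(\tau\|f\|_{L^p(v)}\|g\|_{L^{p'}(\sigma)})$. Since $|\langle W_jg,\varphi_I\rangle|\lesssim|I|^{1/2}\inf_IMW_jg$, the last sum is at most $CH\int\sum_jz_j\,MW_jg$ in absolute value. Now apply the Cauchy-Schwarz and H\"older inequalities, \eqref{FS} in $L^{p'}(\sigma)$, and duality.
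\end{proof}

\subsection{Sparse domination}

We use the following theorem of Lacey \cite{L2017} and Hyt\"onen, Roncal, and Tapiola \cite{HRT2017}, in the form of \cite[Theorem 3.1]{L2016}. Let $S$ be bounded on $L^2$, with a kernel $K_S$ such that $|K_S(x,y)|\le C_S|x-y|^{-n}$ and
$$
|K_S(x,y)-K_S(x',y)|+|K_S(y,x)-K_S(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}
$$
for $|x-x'|<\frac12|x-y|$, where $\omega$ is nondecreasing and subadditive and $\omega(0)=0$. Then each compactly supported $f\in L^1$ admits a sparse family $\mathcal S$ with
\begin{equation}\label{LHRT}
|Sf|\le c_n\Big(\|S\|_{L^2\to L^2}+C_S+\int_0^1\omega(t)\frac{dt}t\Big)\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\one_Q\qquad\text{almost everywhere.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Sparse}]
Choose $\eta$ so small that $\gamma_1:=\theta-(3+\beta)\eta>\gamma$, and fix $\gamma_2\in(\gamma,\gamma_1)$. Let $\e:=s_k(T)$. If $\e=0$, take $F=T$. If $\e\ge\e_0$, take $F=0$ and use \eqref{LHRT}. In the remaining case $N<k$. We apply Proposition \ref{MatrixPointwise} to each $A^j$ and define $F$ by \eqref{defF}. By \eqref{discretemax}, $z_j\lesssim\e^{\theta-3\eta}MW_jf$. Since $\tau\le\e^\theta$, Lemma \ref{Assemble} and \eqref{FS} show that $S:=T-F$ satisfies
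\begin{equation}\label{allweights}
\|S\|_{L^2(v)\to L^2(v)}\lesssim\e^{\gamma_1}\qquad\text{for all }v\in A_2.
\end{equation}
We will deduce that the kernel constants of $S$ are small as well.

We start with a crude bound. Here $c$ denotes positive exponents that depend only on $n,\delta,\eta$. The operator $V_j:=G_j+\tilde G_j^*+W_jF_jW_j$ satisfies $V_j=P_{j+1}V_jP_{j+1}$. Its norm on $L^2$ is $O(H)$, because $G_j=U_j-D_jY$ and because $A^j$ and $\mathfrak m$ are bounded on $\ell^2$. Its kernel vanishes for $|x-y|>\e^{-c}2^{-j\Lambda}$. This kernel equals $\langle V_j\pi_y,\pi_x\rangle$, where $\pi_x$ is the kernel of $P_{j+1}$ with one variable fixed at $x$. Hence its gradient is $O(H2^{(j+1)\Lambda(n+1)})$. Summing a geometric series in $j$, we see that the kernel of $F=\sum_jV_j$ has gradient $O(\e^{-c}|x-y|^{-n-1})$. Thus $K_S$ satisfies \eqref{smooth} with constant $O(\e^{-c})$. We now fix this value of $c$.

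Let $d:=|x-y|>0$, $0<t\le\frac14$, and $0<\alpha<n$. The weight $v(z):=|z-x|^{-\alpha}|z-y|^\alpha$ is a quotient of two $A_1$ weights, so $[v]_{A_2}\le C(n,\alpha)$. For $B_x:=B(x,td)$ and $B_y:=B(y,td)$, \eqref{allweights} gives
$$
|\langle S\one_{B_y},\one_{B_x}\rangle|\lesssim\e^{\gamma_1}v(B_y)^{1/2}v^{-1}(B_x)^{1/2}\approx\e^{\gamma_1}t^\alpha(td)^n .
$$
Comparing $K_S(x,y)$ with its average over $B_x\times B_y$, we obtain
$$
d^n|K_S(x,y)|\lesssim\e^{\gamma_1}t^{\alpha-n}+\e^{-c}t^\delta .
$$
Take $t:=\e^{(c+1)/\delta}$, and choose $\alpha$ with $(n-\alpha)(c+1)/\delta\le\gamma_1-\gamma_2$. Then $C_S\lesssim\e^{\gamma_2}$. We may therefore use $\omega(t):=C\min\{\e^{\gamma_2},\e^{-c}t^\delta\}$, for which
$$
\int_0^1\omega(t)\frac{dt}t\lesssim\e^{\gamma_2}\log(1/\e)\lesssim\e^\gamma .
$$
The theorem follows from \eqref{LHRT} and \eqref{allweights} with $v=1$.
\end{proof}

\subsection{Rates of compactness on weighted spaces}

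\begin{proof}[Proof of Theorem \ref{Main}]
Taking adjoints gives $a_k(T;L^p(w))=a_k(T^*;L^{p'}(w^{1-p'}))$, so we may assume that $1<p\le2$. By the reverse H\"older inequality, there is $0<\kappa\le n$ such that $w(I)/w(Q)\lesssim(\ell(I)/\ell(Q))^\kappa$ for all cubes $I\subseteq Q$. Let $\theta_1:=\delta/(\beta-\kappa/2)$. Then $\theta_1>\theta$ and $\tau\le\e^{\theta_1}$. Choose $\eta$ so small that
$$
\theta_w:=\theta_1-\eta\beta>\theta .
$$
If $s_k(T)\ge\e_0$, the conclusion follows from the boundedness of $T$ on $L^p(w)$. Otherwise let $s_k(T)<\e<\e_0$, so that $N<k$. It suffices to find $F$ of rank $O(N)$ with $\|T-F\|_{L^p(w)\to L^p(w)}\lesssim\e^{\theta_w}$, since we may then let $\e$ decrease to $s_k(T)$.

Let $R\ge1$ be a power of two with $R^{\beta-\kappa/2}\approx1/\e$. Let $\mathcal Q_j$ be the partition of $\R^n$ into dyadic cubes of side $R2^{-(j+1)\Lambda}$, and let $\mathbb E_j$ be the conditional expectation with respect to $\mathcal Q_j$ and the measure $w\,dx$. For $I_{j,x}\subseteq Q\in\mathcal Q_j$, put
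$$
u_j(x):=\frac{w(I_{j,x})}{w(Q)}\lesssim R^{-\kappa}.
$$
Apply Proposition \ref{MatrixWeighted} to $A^j$ and $u_j$, and define $F$ by \eqref{defF}. Since $\e R^{n-\kappa/2}\approx R^{-\delta}\approx\e^{\theta_1}$, that proposition and \eqref{discretemax} give
\begin{equation}\label{conditional}
\mathbb E_j(z_j^2)\lesssim\e^{2\theta_1}(MW_jf)^2 .
\end{equation}

We remove the conditional expectations with the classical concavity inequality for martingales \cite{B1973}, whose short proof we include. Put $q:=p/2\le1$ and
$$
Z:=\sum_jz_j^2,\qquad\Sigma_j:=\sum_{i\le j}\mathbb E_i(z_i^2),\qquad\Sigma:=\sup_j\Sigma_j.
$$
The function $\Sigma_j$ is constant on the cubes of $\mathcal Q_j$, and $z_j$ vanishes wherever $\Sigma_j$ does. With the convention $0\cdot\infty=0$, we have
$$
\int Z\Sigma^{q-1}w\le\sum_j\int z_j^2\Sigma_j^{q-1}w=\sum_j\int(\Sigma_j-\Sigma_{j-1})\Sigma_j^{q-1}w\le\frac1q\int\Sigma^qw .
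$$
By H\"older's inequality, \eqref{conditional}, and \eqref{FS},
$$
\int Z^qw\le\Big(\int Z\Sigma^{q-1}w\Big)^q\Big(\int\Sigma^qw\Big)^{1-q}\lesssim\int\Sigma^qw\lesssim\e^{p\theta_1}\|f\|_{L^p(w)}^p .
$$
Lemma \ref{Assemble} now gives $\|(T-F)f\|_{L^p(w)}\lesssim\e^{\theta_w}\|f\|_{L^p(w)}$ on a dense subspace, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Scale}]
The case $r=1$ is contained in Theorem \ref{Main}, so let $r>1$. Let $\mathcal A$ denote antisymmetrization of functions on $(\R^n)^m$. The norm of the $m$th exterior power of a Hilbert space operator is the product of its first $m$ approximation numbers. Thus, for $v\in A_2$,
$$
\prod_{i=1}^ma_i(T;L^2(v))=\|T^{\otimes m}\mathcal A\|_{L^2(v^{\otimes m})\to L^2(v^{\otimes m})}.
$$
Interpolation with change of measure \cite{SW} between $v=1$ and $v=w^r$ gives
$$
a_m(T;L^2(w))^m\le\prod_{i=1}^ms_i(T)^{1-1/r}a_i(T;L^2(w^r))^{1/r}.
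$$
Every factor on the right is $O(1)$. By Theorem \ref{Main} for $w^r$, there are an integer $C_0$ and $\theta'>\theta$ such that the factors with $i>C_0k$ are $O(s_k(T)^{1-(1-\theta')/r})$. For $m=hC_0k$, where $h\ge2$ is an integer, we obtain
$$
a_m(T;L^2(w))\lesssim s_k(T)^{(1-1/h)(1-(1-\theta')/r)}.
$$
If $h$ is large, the exponent is at least $1-(1-\theta)/r=1-n/(r\beta)$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{Sharp}]
To prove (1), let $e_1$ be the first coordinate vector and define
$$
w_1(x):=\dist(x,4\Z^n)^{-\alpha},\qquad w_2(x):=w_1(x-2e_1),\qquad w:=w_1w_2^{1-p}.
$$
If $r\alpha<n$, then $w_1^r,w_2^r\in A_1$, and so $w^r\in A_p$. Let $x_k:=4ke_1$, $y_k:=x_k+2e_1$, $h_k:=t_k^{1/\beta}$, and $\chi(x):=\max\{0,1-2|x|\}$. Let $T$ be the integral operator with kernel
$$
K(x,y):=c\sum_{k\ge1}h_k^\delta\,\chi\Big(\frac{x-x_k}{h_k}\Big)\chi\Big(\frac{y-y_k}{h_k}\Big).
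$$
This kernel is bounded, $\delta$-H\"older on $\R^{2n}$, and supported where $1\le|x-y|\le3$. The operator $T$ is an orthogonal sum of operators of rank one, so $s_k(T)=c\|\chi\|_{L^2}^2t_k$. Thus $T$ is a normalized Calder\'on-Zygmund operator if $c=c(n,\delta)>0$ is small.

We have $w(x)\approx|x-x_i|^{-\alpha}$ on $B(x_i,\frac12)$ and $w(y)^{1-p'}\approx|y-y_i|^{-\alpha}$ on $B(y_i,\frac12)$. Hence $f_i:=w^{1-p'}\one_{B(y_i,h_i/4)}$ satisfies
$$
\|f_i\|_{L^p(w)}\approx h_i^{(n-\alpha)/p}\qquad\text{and}\qquad\|Tf_i\|_{L^p(w)}\approx h_i^{\beta-\alpha}h_i^{(n-\alpha)/p}.
$$
The $f_i$ have disjoint supports, and so do the $Tf_i$. Therefore $\|Tf\|_{L^p(w)}\gtrsim t_k^{1-\alpha/\beta}\|f\|_{L^p(w)}$ on the span of $f_1,\dots,f_k$. Every operator of rank less than $k$ annihilates a nonzero element of this span, and (1) follows.

To prove (2), let $w(x):=|x|^{n/2}$, let $a:=2^{n/8}$, and let $\psi_i$ be a wavelet attached to the cube $[0,2^{-i})^n$. Define
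$$
T_kf:=c\sum_{i=1}^k\langle f,\psi_i\rangle\psi_i-ca\sum_{i=1}^{k-1}\langle f,\psi_i\rangle\psi_{i+1}.
$$
The $i$th terms of the kernel are supported where $|x|+|y|\lesssim2^{-i}$. They are $O(2^{in})$ and have gradient $O(2^{i(n+1)})$. So the $T_k$ are normalized Calder\'on-Zygmund operators for a small $c>0$ independent of $k$.

The operator $T_k$ vanishes on the orthogonal complement of $V:=\operatorname{span}\{\psi_1,\dots,\psi_k\}$ and maps $\sum_{i\le k}a^{i-1}\psi_i$ to $c\psi_1$. Hence $s_k(T_k)\le ca^{1-k}\to0$. By \eqref{LP}, the $L^2(w)$ norm of $\sum_i\lambda_i\psi_i$ is comparable to $(\sum_i2^{-in/2}|\lambda_i|^2)^{1/2}$. In the latter norm, the shift $\psi_i\mapsto a\psi_{i+1}$ has norm $2^{-n/8}<1$. Thus $\|T_kf\|_{L^2(w)}\gtrsim\|f\|_{L^2(w)}$ on $V$, and so $a_k(T_k;L^2(w))\gtrsim1$.
\end{proof}

\end{document}
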